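\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\supp}{supp}
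\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Stably dominated groups in valued fields are subquotients of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every stably dominated group interpretable in an algebraically closed valued field of equal characteristic is a definable quotient of a definable subgroup of an algebraic group. We deduce structure results for abelian groups and for groups in separably closed valued fields. We also construct an interpretable group which is not a finite tower of such subquotients, answering a question of Hrushovski and Rideau-Kikuchi.
\end{abstract}

By a theorem of Weil, van den Dries and Hrushovski, the groups interpretable in an algebraically closed field are the algebraic groups. Pillay \cite{Pil} proved that groups definable in differentially closed fields of characteristic zero embed in algebraic groups, and Bouscaren and Delon \cite{BD} did the same for separably closed fields of finite imperfection degree. In \cite{Rid}, Rideau carried this method over to an unstable theory: a group with a definable generic in a separably closed valued field of finite imperfection degree embeds in a group interpretable in the algebraic closure, a model of $\ACVF$. This reduction stops short of algebraic groups, because the theorem of Weil, van den Dries and Hrushovski has had no counterpart for the imaginary sorts of $\ACVF$.

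Such a counterpart has to allow both subgroups and quotients, as $\GL_n(\OO/a\OO)$ shows. Hrushovski and Rideau-Kikuchi asked whether every group interpretable in $\ACVF$ has a finite normal series whose factors embed in definable quotients of algebraic groups \cite[Problem 1.10]{HR}. The building blocks of their structure theory are the stably dominated, or generically stable, groups. They proved that a connected stably dominated group has a morphism to an algebraic group with boundedly imaginary kernel \cite[Proposition 1.11]{HR}, and Wang \cite{Wan} obtained morphisms with purely imaginary kernel for definably amenable groups. These theorems do not describe the kernel, which is often the whole group. This is the case, for instance, for the points of a smooth connected group scheme over $\OO/a\OO$, and such a group scheme need not lift to $\OO$. The problem of classifying boundedly imaginary groups is raised in \cite[Section 5]{Hal}. The linearity theorems of \cite{HHP,GHM} concern definably semisimple groups, so they do not reach these examples either.

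Our main result, Theorem~\ref{main}, is that in equal characteristic \emph{every stably dominated group interpretable in $\ACVF$ is definably isomorphic to $U/N$, where $N\trianglelefteq U$ are definable subgroups of an algebraic group}. No tower is needed, and there is no exceptional kernel, not even a finite one. The same then holds for all definable subgroups of stably dominated groups, in particular for the kernels in \cite[Proposition 1.11]{HR}. Together with \cite{HR} and \cite{Rid}, this relates all abelian groups in $\ACVF$ of equal characteristic, and those with a definable generic in separably closed valued fields, to algebraic groups (Corollaries~\ref{abelian} and~\ref{scvf}). Some hypothesis on the group is necessary: Proposition~\ref{torus} gives a negative answer to \cite[Problem 1.10]{HR}, even if arbitrary subquotients are allowed as factors.

The proof takes place in a field of Hahn series. There, every imaginary has a canonical representative, and the algebraically closed field generated by the truncations of this representative behaves well under definable maps. This relies on the stability of truncation under algebraic operations, discovered by Mourgues and Ressayre \cite{MR} and developed in \cite{FKK,vdD}. We then construct an element of the group whose coefficients behave like a generic point of a Greenberg transform \cite{Gre}, although no scheme is available. From it we obtain a group chunk in the pure field, in infinitely many variables, and we conclude with the tools used in \cite{Pil,Rid}.

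Section~\ref{sec:prelim} recalls what we need about stably dominated groups. Section~\ref{sec:trunc} is about truncations and imaginaries in Hahn fields. In Section~\ref{sec:dist} we put a spherically complete invariant distance on the group, and in Section~\ref{sec:gen} we use it to build the generic element. The main theorem is proved in Section~\ref{sec:chunk}. The applications and the counterexample are in Section~\ref{sec:appl}.

\section{Stably dominated groups}\label{sec:prelim}

Let $\UU$ be a sufficiently saturated and homogeneous model of $\ACVF$ of equal characteristic. We write $\K$, $\OO$, $\mm$, $\kk$ and $\Gamma$ for the field, the valuation ring, its maximal ideal, the residue field and the value group. The valuation $v$ of a tuple is the least valuation of its entries. By \cite{HHM1}, imaginaries are eliminated in the geometric sorts: $\K$, the sets $S_n$ of $\OO$-lattices in $\K^n$, and the sets $T_n=\bigsqcup_{s\in S_n}s/\mm s$. We work in these sorts, so interpretable groups are definable. Models are identified with their underlying fields.

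\begin{definition}
A definable group $G$ is a \emph{subquotient of an algebraic group} if there are an algebraic group $H$, a definable subgroup $U\leq H(\K)$ and a definable surjective morphism $U\to G$.
\end{definition}

If such data exist, they exist over any model over which $G$ is defined. Indeed, groups definable in the pure field are algebraic, so the requirements on the parameters are first order.

\begin{lemma}\label{finite}
The class of subquotients of algebraic groups is closed under passing to definable subgroups and to definable overgroups of finite index.
\end{lemma}

\begin{proof}
For subgroups, take preimages. If $G_1\leq G$ has finite index and is a quotient of $U\leq H(\K)$, we may therefore assume that $G_1$ is normal. Let $Q=G/G_1$. Then $G$ embeds definably in $G_1\wr Q$, which is a quotient of $U\wr Q\leq (H\wr Q)(\K)$.
\end{proof}

For $A$-definable global types $p$ and $q$, a realization of $(p\otimes q)|A$ is a pair $(a,b)$ with $a\models p|A$ and $b\models q|Aa$. We use stable domination only through the following properties; see \cite{HHM2}, \cite[Section 2.9]{HL} and \cite[Section 3]{HP}.

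\begin{fact}\label{stdom}
An $A$-definable global type $p$ is stably dominated if and only if every definable function to $\Gamma$ is constant on $p$. Such types are closed under definable push-forwards and under $\otimes$. They are generically stable, and in particular:
\begin{enumerate}
\item $p$ commutes with every definable type and, for all small $B\supseteq A$, it is the only $B$-definable extension of $p|B$;
\item for every formula $\phi(x;y)$ there is $m$ such that, for every Morley sequence $(a_i)$ of $p$ over $A$ and every $b$ with $\phi(x;b)\in p$, the formula $\phi(a_i;b)$ fails for at most $m$ indices $i$.
\end{enumerate}
\end{fact}

A definable group $G$ is \emph{stably dominated} if it carries a stably dominated global type with boundedly many left translates. The intersection $G^0$ of the definable subgroups of finite index then has bounded index, and there is a stably dominated type concentrating on $G^0$ which is invariant under left and right translations by $G^0$. It is called the \emph{principal generic}; see \cite[Sections 3 and 4]{HR}.

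The next fact goes back to Weil and to \cite{Hru}. It holds in every theory with elimination of imaginaries.

\begin{fact}[{\cite[Propositions 3.4, 3.15 and 3.16]{HR}}]\label{chunk}
Let $q$ be an $A$-definable global type, possibly in infinitely many variables.
\begin{enumerate}
\item Let $\mu$ be a pro-$A$-definable map on $q\otimes q$ which is associative on $q^{\otimes3}$. Assume that $\mu(a,\cdot)_*q=q$ for $a\models q|A$, and that for $(a,b)\models(q\otimes q)|A$ we have $a\in\dcl(A,b,\mu(a,b))$ and $b\in\dcl(A,a,\mu(a,b))$. Then there are a projective limit $H$ of $A$-definable groups and a pro-$A$-definable injection $j$ from $q$ to $H$ with $j(\mu(a,b))=j(a)j(b)$ on $q\otimes q$.
\item Assume that $q$ concentrates on a pro-$A$-definable group $S$ and is invariant under left translations by $S$. Let $\pi_0$ be an $A$-definable map from $q$ to an $A$-definable group $G$, with $\pi_0(ab)=\pi_0(a)\pi_0(b)$ on $q\otimes q$. Then some $A$-definable morphism $S\to G$ agrees with $\pi_0$ on $q$.
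\end{enumerate}
\end{fact}

\section{Truncations}\label{sec:trunc}

Fix a Hahn field $C=k_0((t^\Lambda))\prec\UU$, where $k_0$ is algebraically closed and $\Lambda\neq0$ is divisible. By \cite{Kap}, every small set of parameters is contained in such a model. Let $k_1\supseteq k_0$ be algebraically closed with $|k_1|>|C|$, and embed $M=k_1((t^\Lambda))$ in $\UU$ over $C$. The group $\Sigma=\Aut(k_1/k_0)$ acts on $M$ coefficientwise, by automorphisms of valued fields that fix $C$. Two tuples from $M$ are \emph{conjugate} if they lie in the same $\Sigma$-orbit.

The letter $\kappa$ always denotes an algebraically closed field with $k_0\subseteq\kappa\subseteq k_1$ and $|\kappa|\leq|C|$, and we put $M_\kappa=\kappa((t^\Lambda))\prec M$. Independence of such fields means algebraic independence, over $k_0$ unless another base is named.

\begin{lemma}\label{hahn}
\begin{enumerate}
\item The type of $M_\kappa$ over $C$ has a stably dominated $C$-definable extension $\rho$. If $\kappa$ and $\kappa'$ are independent, then $M_\kappa\models\rho|M_{\kappa'}$, and $M_\kappa$ and $M_{\kappa'}$ are linearly disjoint over $C$.
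\item If $p$ is a stably dominated $C$-definable type in finitely many variables, then $p|C$ is realized in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are standard; compare \cite[Chapter 12]{HHM2}. Since $C$ is maximally complete, a finite dimensional $C$-subspace of $M_\kappa$ has a basis $(b_i)$ of units whose residues are linearly independent over $k_0$. Hence $v(\sum c_ib_i)=\min v(c_i)$ whenever the $c_i$ lie in an extension of $C$ whose residue field is independent from $\kappa$. By quantifier elimination, this rule describes a $C$-definable type on which all definable functions to $\Gamma$ are constant. This gives (i).

For (ii), let $a\models p|C$. Adjoining generic bases of the lattices involved in $a$, and then lifts of finitely many residues, we obtain a model $N\supseteq Ca$ of finite transcendence degree over $C$ with value group $\Lambda$. If $x$ lifts a transcendence basis of its residue field over $k_0$, then $N$ is an immediate extension of $C(x)^\alg$. The maximal immediate extension of $C(x)^\alg$ is unique \cite{Kap}, so it is isomorphic over $C$ to some $M_\kappa$. Thus $N$ embeds in $M$ over $C$.
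\end{proof}

For $f=\sum f_\alpha t^\alpha\in M$ and $\gamma\in\Lambda$, let $f_{<\gamma}=\sum_{\alpha<\gamma}f_\alpha t^\alpha$ and $f_{\geq\gamma}=f-f_{<\gamma}$. The \emph{truncations} of $f$ are the $f_{<\gamma}$ and $f$ itself; those different from $f$ are \emph{proper}. They are well ordered by length, and they include the sums $\sum_{\alpha\leq\gamma}f_\alpha t^\alpha$.

\begin{definition}
A subring of $M$ is \emph{truncation closed} if it contains $C$ and all truncations of its elements.
\end{definition}

Such a ring contains the coefficients of its elements. We will use the following form of the product rule of \cite{MR}. For $f_1,\dots,f_n\in M$ and $\gamma\in\Lambda$,
\begin{equation}\label{product}
(f_1\cdots f_n)_{\geq\gamma}\ \in\ \sum_{\substack{\alpha_i\in\supp f_i\\ \alpha_1+\dots+\alpha_n\geq\gamma}}\Zz\cdot (f_1)_{\geq\alpha_1}\cdots(f_n)_{\geq\alpha_n},
\end{equation}
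where the right hand side denotes finite $\Zz$-linear combinations. Indeed, the index set is upward closed in a product of well orders. It is therefore a finite union of orthants, and inclusion--exclusion gives \eqref{product}. In particular, if a subset of $M$ contains the truncations of its elements, then the $C$-algebra it generates is truncation closed.

Closure results of the kind given in Corollary~\ref{closure} are well known \cite{MR,FKK,vdD}. We need them in all characteristics and with a bound on degrees, so we include a proof.

\begin{lemma}\label{key}
Let $E$ be a truncation closed ring containing all proper truncations of $z\in M$. If $z$ is a truncation of a root of some nonzero $P\in E[X]$, then $z$ is a root of a nonzero polynomial over $E$ of degree at most $\deg P$.
\end{lemma}

\begin{proof}
We may assume $z\neq0$. Suppose first that $z$ has a last term $ct^\gamma$. Multiply $P(z_{<\gamma}+t^\gamma X)$ by a power of $t$ so that the least valuation of a coefficient is $0$. Its reduction is a nonzero polynomial over $E\cap k_1$ which vanishes at $c$, and we are done.

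Now suppose that $\supp z$ has no maximum. Call a root $y$ of $P$ \emph{near} if $z$ is a truncation of $y$, that is, if $v(y-z)>\supp z$. Let $h\geq1$ be the number of near roots, counted with multiplicity. Choose $\alpha\in\supp z$ larger than $v(y-z)$ for every other root $y$. Put $u=z_{\geq\alpha}$ and write $P(z_{<\alpha}+X)=\sum c_jX^j$, with $c_j\in E$. This polynomial has $h$ roots of valuation $\alpha$, and its other roots have smaller valuation. Therefore $c_h\neq0$,
\[
v(c_j)+(j-h)\alpha>v(c_h)\ \text{ for }j>h,\qquad\text{and}\qquad v(P(z))=v(c_h)+\sum_{y\text{ near}}v(y-z).
\]
We may assume that $\gamma:=v(P(z))$ is finite. Then $\gamma>v(c_h)+\alpha_1+\dots+\alpha_h$ for all $\alpha_i\in\supp u$.

By \eqref{product}, we have $(c_ju^j)_{\geq\gamma}=R_j(u)$, where $R_j\in E[X]$ is a $\Zz$-linear combination of polynomials
\[
(c_j)_{\geq\eta}\prod_{i=1}^j(X-u_{<\alpha_i}),\qquad \alpha_i\in\supp u,\quad \eta+\alpha_1+\dots+\alpha_j\geq\gamma.
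\]
The coefficient of $X^h$ in $R_j$ has valuation larger than $v(c_h)$. For $j<h$ it is zero. For $j=h$ we have $\eta>v(c_h)$. For $j>h$ its valuation is at least $v(c_j)+(j-h)\alpha$. So $R=\sum_j(c_jX^j-R_j)$ is nonzero, and $R(u)=P(z)_{<\gamma}=0$. The polynomial $R(X-z_{<\alpha})$ is as required.
\end{proof}

\begin{corollary}\label{closure}
The fraction field of a truncation closed ring and the algebraic closure of that field are truncation closed. So is any compositum of truncation closed fields.
\end{corollary}

\begin{proof}
Let $E'$ be one of the two fields in the first statement. The elements all of whose truncations lie in $E'$ form a truncation closed ring $E$ containing the given ring. If $y\in E'\setminus E$, let $z$ be its shortest truncation outside $E'$. Lemma~\ref{key}, with $P$ of degree one in the case of the fraction field, gives $z\in E'$, a contradiction. The second statement follows from the first and \eqref{product}.
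\end{proof}

The degree bound has the following consequence, which is what will spare us a finite kernel in the main theorem.

\begin{proposition}\label{descent}
Let $F\subseteq E$ be truncation closed fields such that $F$ is perfect and $F^\alg\cap E=F$. Then $\tp(F^\alg/F)\vdash\tp(F^\alg/E)$. In particular, $\dcl(F^\alg)\cap\dcl(E)=\dcl(F)$ in all sorts.
\end{proposition}

\begin{proof}
Let $F'$ be maximal among the truncation closed fields between $F$ and $F^\alg$ such that $\tp(F'/F)\vdash\tp(F'/E)$. Suppose that $F'\neq F^\alg$. By Corollary~\ref{closure}, there is $z\in F^\alg\setminus F'$ whose proper truncations lie in $F'$, and both $F'(z)$ and $E'=F'E$ are truncation closed. To contradict maximality, it suffices to show that $\tp(z/F')\vdash\tp(z/E')$.

Let $z'\models\tp(z/F')$. As $F^\alg/F$ is Galois, $F^\alg$ and $E$ are linearly disjoint over $F$. So $z$ and $z'$ have the same minimal polynomial $P$ over $E'$.

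If $z$ has a last term, an affine change of variable over $F'$ reduces us to the case $z\in k_1$. By the first paragraph of the proof of Lemma~\ref{key}, $P$ then has coefficients in $E'\cap k_1$. Hence some automorphism of $k_1$ over $E'\cap k_1$ sends $z$ to $z'$. The induced automorphism of $M$ fixes $E'$.

If $z$ has no last term, then $v(z'-z_{<\alpha})=\alpha$ for all $\alpha\in\supp z$, so $v(z'-z)>\supp z$. Let $Q\in E'[X]$ be nonzero with $\deg Q<\deg P$. By Lemma~\ref{key}, $z$ is not a truncation of any root $y$ of $Q$, so $v(z-y)=v(z'-y)$ for each such $y$. Thus $v(Q(z))=v(Q(z'))$, and $z'\models\tp(z/E')$ by quantifier elimination.
\end{proof}

We now attach fields to imaginaries.

\begin{lemma}\label{rep}
To each element $a$ of a geometric sort of $M$ one can associate, $\Sigma$-equivariantly, a finite tuple $a^\flat$ of field elements such that $a\in\dcl(a^\flat)$, and such that $a^\flat$ lies in every algebraically closed, truncation closed field $E$ with $a\in\dcl(E)$.
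\end{lemma}

\begin{proof}
For a field element, take $a^\flat=a$. A lattice $s$ defined over $E$ is spanned by the columns of an upper triangular matrix over $E$. Rescaling by units, we make the diagonal entries of the form $t^{\lambda_i}$. Subtracting $\OO$-multiples of earlier columns, from the bottom row upwards, we then arrange that the other entries of row $i$ have support below $\lambda_i$. These operations take place in $E$. The resulting matrix $s^\flat$ depends only on $s$, because $t^{\lambda_i}\OO$ is the set of $i$-th entries of the vectors of $s$ whose later entries vanish. In the same way, a class in $s/\mm s$ has a unique representative whose $i$-th entry has support in $(-\infty,\lambda_i]$ for every $i$, and this representative lies in $E$ if the class is defined over $E$. We append it to $s^\flat$.
\end{proof}

\begin{definition}
Let $a$ be a tuple of length at most $|C|$ in the geometric sorts of $M$. Let $L(a)$ be the algebraic closure of the field generated over $C$ by the truncations of the entries of $a^\flat$. Let $\kappa(a)$ be the algebraic closure of the field generated over $k_0$ by their coefficients. Tuples are \emph{independent} if the associated fields $\kappa(\cdot)$ are.
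\end{definition}

We have $L(a)\subseteq M_{\kappa(a)}$. By Corollary~\ref{closure} and Lemma~\ref{rep},
\begin{equation}\label{functor}
c\in\dcl(Cab)\quad\Longrightarrow\quad L(c)\subseteq(L(a)L(b))^\alg\ \text{ and }\ \kappa(c)\subseteq(\kappa(a)\kappa(b))^\alg.
\end{equation}
Two tuples are conjugate exactly when their families of coefficients have the same type over $k_0$ in the field $k_1$. So conjugacy, like independence, can be tested on finite subtuples. Moreover, if two conjugate tuples are both independent from $\kappa$, then they are conjugate by an element of $\Sigma$ fixing $\kappa$. We refer to this as \emph{stationarity}.

\section{An invariant distance}\label{sec:dist}

Call a subset of $\K^r$ \emph{non-strict} if it is defined by a positive Boolean combination of inequalities $v(f)\leq v(f')$ between polynomials. The next lemma is a case of the definable compactness results of \cite{HL}, and we borrow from there the use of coarsenings.

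\begin{lemma}\label{closest}
If $Y\subseteq\K^r$ is non-strict and nonempty and $a\in\K^r$, then $v(y-a)$ attains a maximum for $y\in Y$.
\end{lemma}

\begin{proof}
Let $N$ be a small model over which $Y$ and $a$ are defined. By o-minimality, the values have a supremum $\beta\in\Gamma(N)\cup\{\infty\}$. If $\beta=\infty$, then $a\in Y$, since $Y$ is topologically closed. Otherwise, let $\Delta$ be the largest convex subgroup of $\Gamma(\UU)$ meeting $\Gamma(N)$ trivially. By saturation, there is $y\in Y$ with $\beta-v(y-a)\in\Delta$. Let $w$ be the coarsening of $v$ by $\Delta$. Then $(\UU,w)$ is an elementary extension of $N$ in which $y$ still satisfies the formula defining $Y$, and $w(y-a)=\beta$. So $\beta$ is attained in $N$.
\end{proof}

Consider a product $Z=\K^{r_0}\times\prod_iS_{r_i}$. We view its points as orbits in $\K^{r_0}\times\prod_i\GL_{r_i}(\K)\subseteq\K^r$ under the group $P=\prod_i\GL_{r_i}(\OO)$, which acts on $\K^r$ on the right by linear isometries. These orbits are non-strict. For $a\in\K^r$ and $z'\in Z$, let $d(a,z')=\max_{a'\in z'}v(a-a')$. For $z\in Z$, let $d(z,z')=d(a,z')$, where $a$ is any point of $z$. This is an ultrametric on $Z$, written additively: $d(z,z')=\infty$ if and only if $z=z'$.

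\begin{lemma}\label{nonstrict}
Let $N$ be a model and let $z\in Z$ satisfy $\Gamma(\dcl(Nz))=\Gamma(N)$. Then every $N$-definable subset of $Z$ containing $z$ has a subset which contains $z$ and whose union is an $N$-definable non-strict subset of $\K^r$.
\end{lemma}

\begin{proof}
For a polynomial $f$ over $N$, let $|f|(a)$ be the value of $v(f(ab))$ for $b$ generic in $P$. It equals $\min_jv(f_j(a))$, where the $f_j(a)$ are the coefficients of $f(ab)$ as a polynomial in $b$. It depends only on the orbit of $a$, so $|f|(z)\in\Gamma(N)\cup\{\infty\}$. The conditions $|f|(a)=|f|(z)$ are thus non-strict, $P$-invariant and over $N$. Together they determine the type over $N$ of a generic point of the orbit of $a$, and hence the type of that orbit. We conclude by compactness.
\end{proof}

Until the proof of Theorem~\ref{main} is complete, $G$ is a stably dominated definable group with principal generic $p$. We choose $C$ so that $G$ and all the left translates of $p$ are $C$-definable.

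The group $G$ lies in a product of geometric sorts. Replacing each coordinate in a sort $T_n$ by the underlying lattice gives a map $s:G\to Z$, with $Z$ as above, whose fibres are $\kk$-internal. For $g,g'\in G$, put
\[
\delta(g,g')=d\bigl(s(xgy),s(xg'y)\bigr),\qquad\text{where }(x,y)\models(p\otimes p)|Cgg'.
\]
By Fact~\ref{stdom}, this is a well defined $C$-definable function to $\Gamma\cup\{\infty\}$. It is symmetric and satisfies the ultrametric inequality. The elements whose left and right translations preserve $\delta$ form a $C$-definable subgroup containing $G^0$. In view of Lemma~\ref{finite}, \emph{we replace $G$ by this subgroup of finite index}. We then have $C$-definable normal subgroups
\[
G_\gamma=\{g:\delta(g,1)\geq\gamma\}\quad(\gamma\in\Lambda\cup\{\infty\}),\qquad G_{\gamma+}=\{g:\delta(g,1)>\gamma\}\quad(\gamma\in\Lambda),
\]
and we set $G_{\infty+}=1$. Let $\cN$ be the chain formed by all these subgroups. Each $g\in G(M)\setminus\{1\}$ lies in $G_\gamma\setminus G_{\gamma+}$ for $\gamma=\delta(g,1)$.

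By Fact~\ref{stdom}(ii), there is $m$ such that, for every Morley sequence $(x_i,y_i)_i$ of $p\otimes p$ over $C$ and \emph{all} $g,g'\in G(\UU)$,
\begin{equation}\label{majority}
d\bigl(s(x_igy_i),s(x_ig'y_i)\bigr)=\delta(g,g')\quad\text{for all but at most $m$ indices $i$.}
\end{equation}
Let $n=2m+1$. For such a sequence $e=(x_i,y_i)_{1\leq i\leq n}$, put $s_e(g)=(s(x_igy_i))_i\in Z^n$. Note that $Z^n$ has the same form as $Z$. We have
\begin{equation}\label{compare}
d(s_e(g),s_e(g'))\leq\delta(g,g'),\quad\text{with equality if }e\models p^{\otimes2n}|Cgg'.
\end{equation}

\begin{proposition}\label{graded}
For every $\gamma\in\Lambda\cup\{\infty\}$, the group $G_\gamma/G_{\gamma+}$ is in $C$-definable bijection with a constructible subset of a power of $\kk$, defined over $k_0$.
\end{proposition}

\begin{proof}
The residue field is a stably embedded pure algebraically closed field and $C$ is a model, so it suffices to prove $\kk$-internality. Fix $e$ as above and let $z_i=s(x_iy_i)$. By \eqref{majority}, $G_\infty$ is covered by the $\kk$-internal sets $x_i^{-1}s^{-1}(z_i)y_i^{-1}$.

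Now let $\gamma\in\Lambda$, and let $B_i$ be the quotient of $\{z:d(z,z_i)\geq\gamma\}$ by the relation $d>\gamma$. If $a\in z_i$, the class in $B_i$ of the orbit of $a+t^\gamma b$, for $b\in\OO^r$, depends only on the residue of $b$. So $B_i$ is $\kk$-internal. Define $\theta:G_\gamma\to\prod_i(B_i\sqcup\{*\})$ by letting $\theta(g)_i$ be the class of $s(x_igy_i)$ when this makes sense, and $*$ otherwise. By \eqref{majority}, at least $m+1$ entries of $\theta(g)$ differ from $*$. By \eqref{majority} again, $\theta(g)=\theta(g')$ implies $\delta(g,g')>\gamma$. Hence $G_\gamma/G_{\gamma+}$ is a definable image of $\theta(G_\gamma)$.
\end{proof}

\begin{proposition}\label{complete}
Every chain of cosets $g_\alpha N_\alpha$, with $g_\alpha\in G(M)$ and $N_\alpha\in\cN$, has a common point in $G(M)$.
\end{proposition}

\begin{proof}
We may assume that the chain is nonempty and has no smallest member. Replacing each $G_{\gamma+}$ by $G_\gamma$ then does not change its intersection. So we may assume that $\alpha$ ranges over an ordinal and that $N_\alpha=G_{\gamma_\alpha}$, with $\gamma_\alpha\in\Lambda$ strictly increasing. All the $g_\alpha$ lie in some $M_\kappa$.

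By Lemma~\ref{hahn}, there are $u\models p|C$ and $e\models p^{\otimes2n}|C$ in $M$ such that $\kappa$, $\kappa(u)$ and $\kappa(e)$ are independent. Let $N=M_{\kappa(e)}$, and let $\rho$ be the $C$-definable extension of its type, so that $(u,N)\models(p\otimes\rho)|M_\kappa$. By saturation, the chain has a common point $g\in G(\UU)$. Moving $g$ by an automorphism over $M_\kappa$, we may assume that $(u,N)\models(p\otimes\rho)|M_\kappa g$. Put $z_\alpha=s_e(g_\alpha u)$ and $z=s_e(gu)$. By \eqref{compare}, we have $d(z,z_\alpha)\geq\gamma_\alpha$ for all $\alpha$.

The translate $gp$ is $C$-definable and stably dominated, and $gu\models gp|C$. As $gp$ commutes with $\rho$, we get $gu\models gp|N$. So $\Gamma(\dcl(Nz))=\Gamma(N)$. By Lemma~\ref{nonstrict}, there is an $N$-definable non-strict set $Y$ which contains the orbit $z$ and is a union of orbits belonging to $s_e(G)$.

Next we choose, by induction, points $a_\alpha\in z_\alpha(M)$ with $v(a_\alpha-a_\beta)\geq\gamma_\beta$ for $\beta<\alpha$. As $M$ is spherically complete, there is $b$ in $M$ with $v(b-a_\beta)\geq\gamma_\beta$ for all $\beta<\alpha$. Since $d(z_\beta,z_\alpha)\geq\gamma_\beta$, we have $d(b,z_\alpha)\geq\gamma_\beta$ for all these $\beta$, and we let $a_\alpha$ be a point of $z_\alpha$ closest to $b$. One more use of spherical completeness gives $a$ in $M$ with $d(a,z_\alpha)\geq\gamma_\alpha$ for all $\alpha$.

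It follows that $d(a,z)\geq\gamma_\alpha$ for all $\alpha$. By Lemma~\ref{closest}, $Y$ has a point $a'$ closest to $a$, and we can take it in $M$ because $M\prec\UU$. Then $v(a'-a)\geq\gamma_\alpha$ for all $\alpha$, and the orbit of $a'$ is $s_e(g')$ for some $g'\in G(M)$. By \eqref{compare},
\[
\delta(g',g_\alpha u)\geq d(s_e(g'),z_\alpha)\geq\gamma_\alpha .
\]
So $g'u^{-1}$ lies in every coset of the chain.
\end{proof}

\section{Generic series}\label{sec:gen}

Fix $g_*\in G(M)$ such that $g_*^{-1}\models p|C$. For $N\in\cN$, we identify $G/N$ with a $C$-definable set in the geometric sorts, and we write $g_N$ for the image of $g$.

\begin{definition}
An element $c\in(G/N)(M)$ is \emph{good} if:
\begin{itemize}
\item[(a)] whenever $x$ and $y$ are independent conjugates of $c$, the product $xy$ is a conjugate of $c$, independent from $x$ and independent from $y$;
\item[(b)] whenever $x$ is a conjugate of $c$ independent from $g_*$, the product $g_*x$ is independent from $g_*$.
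\end{itemize}
\end{definition}

By stationarity, it suffices to check each condition for one choice of conjugates. Hence the image of a good element modulo a larger member of $\cN$ is good.

\begin{proposition}\label{good}
The group $G(M)$ has a good element.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a maximal compatible family of good elements $c_N\in(G/N)(M)$ indexed by an upward closed, possibly empty, subset $\cS$ of $\cN$. By Proposition~\ref{complete}, there is $g\in G(M)$ with $g_N=c_N$ for all $N\in\cS$. It suffices to show that $\cT=\cN\setminus\cS$ is empty. We assume that it is not, and extend the family.

\medskip\noindent\emph{Case 1: there is $\gamma$ with $N:=G_\gamma\in\cS$ and $N':=G_{\gamma+}\in\cT$.}
Let $D$ be the dimension of the constructible set $N/N'$ given by Proposition~\ref{graded}. For $x\in(G/N')(M)$, let $\bar x$ be its image in $G/N$. The fibre above $\bar x$ has a point in the model $M_{\kappa(\bar x)}$. Translation by this point identifies the $M$-points of the fibre with the $k_1$-points of $N/N'$, compatibly with $\Aut(k_1/\kappa(\bar x))$. Hence $\trdeg(\kappa(x)/\kappa(\bar x))\leq D$. Call $x$ \emph{full} if equality holds. In each fibre, the full elements form finitely many orbits under $\Aut(k_1/\kappa(\bar x))$, and at least one. So the set $\Omega$ of conjugacy classes of full elements $x$ with $\bar x$ conjugate to $c_N$ is finite and nonempty.

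Suppose that $x$ is full, that $y\in(G/N')(M_\kappa)$, and that each of $x$ and $\bar y\bar x$ is independent from $\kappa$. By \eqref{functor},
\[
\trdeg\bigl(\kappa(yx)/\kappa\cdot\kappa(\bar y\bar x)\bigr)=\trdeg\bigl(\kappa(x)/\kappa\cdot\kappa(\bar x)\bigr)=D.
\]
So $yx$ is full and is independent from $\kappa$ over $\kappa(\bar y\bar x)$. By transitivity, it is independent from $\kappa$. The same argument applies to products in the other order.

Taking $y=(g_*)_{N'}$ and $\kappa=\kappa(g_*)$, and using (b) for $c_N$, we see that every class in $\Omega$ satisfies (b). Next, let $x$ and $y$ be independent, with classes in $\Omega$, and take $\kappa=\kappa(y)$. The element $\bar y\bar x$ is independent from $\kappa(y)$ over $\kappa(\bar y)$, and it is independent from $\kappa(\bar y)$ by (a). So the previous paragraph applies: the class of $yx$ lies in $\Omega$, and $yx$ is independent from $y$. Symmetrically, it is independent from $x$.

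By stationarity, multiplying independent representatives therefore makes $\Omega$ a finite semigroup. It has an idempotent, and the elements of that class are good. One of them lies above $c_N$, and this extends the family.

\medskip\noindent\emph{Case 2: there is no such $\gamma$.}
Then two elements $h,h'\in G(M)$ which are congruent modulo every member of $\cS$ are congruent modulo some member of $\cT$. Indeed, if $h\neq h'$ and $\gamma=\delta(h,h')$, then $G_{\gamma+}\in\cT$, and hence $G_\gamma\in\cT$.

For $h\in G(M)$, write $\bar h=(h_N)_{N\in\cS}$. We claim that
\begin{equation}\label{constant}
\kappa(h_N)=\kappa(\bar h)\quad\text{for all sufficiently large }N\in\cT.
\end{equation}
To see this, choose $\sigma\in\Sigma$ fixing $\kappa(\bar h)$ such that $\sigma h$ is independent from $h$ over $\kappa(\bar h)$. For all large $N\in\cT$ we have $(\sigma h)_N=h_N$, so $\kappa(h_N)\subseteq\kappa(h)\cap\kappa(\sigma h)=\kappa(\bar h)$. The other inclusion follows from \eqref{functor}.

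Let $x$ and $y$ be conjugates of $g$ such that $x$, $y$ and $g_*$ are independent. Conjugacy and independence have finite character. So $\overline{xy}=\tau\bar g$ for some $\tau\in\Sigma$, the tuple $\overline{xy}$ is independent from $\bar x$ and from $\bar y$, and $\overline{g_*x}$ is independent from $g_*$. Choose $N\in\cT$ large enough that $(xy)_N=(\tau g)_N$ and that \eqref{constant} holds for $x$, $y$, $xy$ and $g_*x$. Then $g_N$ is good, and again the family extends.
\end{proof}

\section{Group chunks in the field}\label{sec:chunk}

Let $X\subseteq G(M)$ be the conjugacy class of a good element. For independent $x,y\in X$, each of the fields $L(x)$, $L(y)$ and $L(xy)$ is algebraic over the other two, by \eqref{functor}. To obtain a group chunk we must make these relations rational. We do so as in the proof of Hrushovski's group configuration theorem, taking care to add no parameters and to keep the fields truncation closed. The following lemma is standard.

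\begin{lemma}\label{three}
Let $A$, $B$ and $D$ be algebraically closed fields, algebraically independent over $C$. Then $(AB)^\alg$ and $(AD)^\alg(BD)^\alg$ are linearly disjoint over $AB$.
\end{lemma}

\begin{proof}
As $AB$ is perfect, it suffices to show that an element $c$ of the intersection lies in $AB$. There is a finite tuple $u$ in $D$ such that $c$ is a rational function of some elements algebraic over $A(u)$ and some elements algebraic over $B(u)$. Once polynomials witnessing this are chosen, it is expressed by a ring formula in $u$ over $(AB)^\alg$. By independence, this formula has a solution in $C$. So $c\in AB$.
\end{proof}

For $x\in X$, choose $y\in X$ independent from $x$ and put
\[
F(x)=L(x)\cap L(y)L(xy).
\]
By stationarity, this does not depend on $y$, and $F(\sigma x)=\sigma F(x)$ for $\sigma\in\Sigma$. The field $F(x)$ is perfect and truncation closed.

\begin{lemma}\label{rational}
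For $x\in X$, we have $L(x)=F(x)^\alg$ and $x\in\dcl(F(x))$. For independent $x,y\in X$, each of the fields $F(x)$, $F(y)$ and $F(xy)$ is contained in the compositum of the other two.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3\in X$ be independent. For $0\leq i<j\leq3$, put $L_{ij}=L_{ji}=L(x_{i+1}\cdots x_j)$. By \eqref{functor}, any two of the fields $L_{ij}$, $L_{ik}$ and $L_{jk}$ generate the same algebraically closed field, which we call $L_{ijk}$. By (a), if $x\in X$ is defined over $M_\kappa$ and $y\in X$ is independent from $\kappa$, then $xy$ and $yx$ lie in $X$ and are each independent from $\kappa$. Hence each of the triples
\[
(x_1,\,x_1x_2,\,x_1x_2x_3),\quad(x_1,\,x_2,\,x_2x_3),\quad(x_1x_2,\,x_2,\,x_3),\quad(x_1x_2x_3,\,x_2x_3,\,x_3)
\]
is independent. By Lemma~\ref{hahn}, for each $i$, the three fields $L_{ij}$ with $j\neq i$ are algebraically independent over $C$.

Let $\{i,j,k,l\}=\{0,1,2,3\}$. By Lemma~\ref{three}, $L_{ijk}$ is linearly disjoint over $L_{ij}L_{ik}$ from $L_{ijl}L_{ikl}$, and the latter field contains $L_{jl}L_{kl}$. Using this also with $i$ and $l$ exchanged, we get
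\[
L_{jk}\cap L_{ij}L_{ik}=L_{jk}\cap L_{jl}L_{kl}=:F_{jk}.
\]
In particular, $F_{01}=F(x_1)$, $F_{12}=F(x_2)$ and $F_{02}=F(x_1x_2)$.

By the same linear disjointness, every element of $\Gal(L_{ijk}/L_{ij}L_{ik})$ extends to a field automorphism fixing $L_{jl}L_{kl}$. It therefore preserves $L_{ijk}\cap L_{jkl}=L_{jk}$. So the minimal polynomial over $L_{ij}L_{ik}$ of an element of $L_{jk}$ has its coefficients in $F_{jk}$. This shows that $L_{jk}=F_{jk}^\alg$.

As $L_{ij}/F_{ij}$ is Galois and $L_{ij}\cap L_{ik}L_{jk}=F_{ij}$, every element of $\Gal(L_{ij}/F_{ij})$ extends to an automorphism fixing $L_{ik}L_{jk}$. The same holds with $j$ and $k$ exchanged. The restrictions of these automorphisms generate $\Gal(L_{ij}L_{ik}/F_{ij}F_{ik})$, and they fix $F_{jk}$. Hence $F_{jk}\subseteq F_{ij}F_{ik}$.

Finally, $x_1=(x_1x_2)x_2^{-1}$ is definable over $L_{01}=F_{01}^\alg$ and over the truncation closed field $L_{02}L_{12}$. By Proposition~\ref{descent}, it is definable over $F_{01}$.
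\end{proof}

It remains to enumerate these fields coherently. Let $\Sigma_x$ be the stabilizer of $x$ in $\Sigma$, and let $F_0(x)$ be the subfield of $F(x)$ fixed by $\Sigma_x$.

\begin{lemma}\label{fixed}
For $x\in X$, we have $x\in\dcl(F_0(x))$. For independent $x,y\in X$, each of the fields $F_0(x)$, $F_0(y)$ and $F_0(xy)$ is contained in the compositum of the other two.
\end{lemma}

\begin{proof}
The group $\Sigma_x$ fixes $C$ and the truncations of $x^\flat$, so its orbits on $L(x)$ are finite. Thus $F(x)/F_0(x)$ is Galois, and $\Sigma_x$ has dense image in its Galois group. Write $x=\phi(c)$, with $\phi$ a $C$-definable function and $c$ a finite tuple in $F(x)$. An automorphism of $\UU$ over $F_0(x)$ sends $c$ to $\sigma c$ for some $\sigma\in\Sigma_x$, so it fixes $x$.

Now let $(a,b,c)$ be any ordering of $(x,y,xy)$. Since $a$ and $b$ are independent, for any $\sigma\in\Sigma_a$ and $\tau\in\Sigma_b$ there is an element of $\Sigma$ which agrees with $\sigma$ on $\kappa(a)$ and with $\tau$ on $\kappa(b)$. It fixes $a$ and $b$, hence $c$, and hence $F_0(c)$. So the subfield $F_0(c)$ of $F(a)F(b)$ is fixed by a dense subgroup of $\Gal(F(a)F(b)/F_0(a)F_0(b))$.
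\end{proof}

\begin{theorem}\label{main}
Let $K$ be an algebraically closed, non-trivially valued field of equal characteristic, and let $G$ be a stably dominated group interpretable in $K$. Then there are an algebraic group $H$ over $K$ and definable subgroups $N\trianglelefteq U\leq H(K)$ such that $G$ is definably isomorphic to $U/N$.
\end{theorem}

\begin{proof}
We may work in $\UU$, with the notation above. Fix $g\in X$ and an enumeration $f(g)$ of $F_0(g)$. As $\Sigma_g$ fixes $f(g)$, the rule $f(\sigma g)=\sigma f(g)$ defines $f$ on all of $X$.

We first work in the pure field. Let $q_0$ be the global non-forking extension of the type of $f(g)$ over $C$. For independent $x,y\in X$, Lemma~\ref{hahn} and (a) show that $f(x)$, $f(y)$ and $f(xy)$ are pairwise independent realizations of $q_0|C$. By Lemma~\ref{fixed}, each of them is rational over the other two. All independent pairs from $X$ are conjugate, so $f(xy)=\mu(f(x),f(y))$ for a single pro-$C$-definable map $\mu$. Using three independent elements of $X$, we see that $\mu$ is associative on $q_0^{\otimes3}$.

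So Fact~\ref{chunk}(i) applies in the theory of algebraically closed fields. It gives a projective limit of algebraic groups over $C$ and an injection $j$ of $q_0$ into it. By Lemma~\ref{fixed}, in the valued field we have $g\in\dcl(C,j(f(g)))$, and only one level $H$ of the limit is needed to define $g$. Let $h(x)\in H(M)$ be the image of $j(f(x))$. The map $h$ is $\Sigma$-equivariant, and there is a $C$-definable map $\pi_0$ such that, for independent $x,y\in X$,
\[
h(xy)=h(x)h(y)\qquad\text{and}\qquad\pi_0(h(x))=x.
\]

Let $q$ be the stably dominated $C$-definable extension of $\tp(h(g)/C)$ given by Lemma~\ref{hahn}. For independent $x,y\in X$, both $h(y)$ and $h(x)h(y)$ realize $q|Ch(x)$. By Fact~\ref{stdom}(i), we get $h(x)q=q$. Thus $q$ concentrates on its left stabilizer $S$, which is an intersection of $C$-definable subgroups of $H(\K)$. Moreover, $\pi_0$ is multiplicative on $q\otimes q$. By Fact~\ref{chunk}(ii), it agrees on $q$ with a $C$-definable morphism $S\to G$. By compactness, this extends to a $C$-definable morphism $\pi:U\to G$ on a $C$-definable group $U$ with $S\leq U\leq H(\K)$.

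The $C$-definable group $\pi(U)$ contains $X$. Take $x\in X$ independent from $g_*$ and put $b=g_*x$. By (b) and Lemma~\ref{hahn}, we have $g_*^{-1}\models p|Cb$. Since $g_*^{-1}b=x\in\pi(U)$, it follows that $ab\in\pi(U)$ for every $a\models p|Cb$. If $c\in G^0$ and $a\models p|Cbc$, then $ca\models p|Cb$, so $c=(cab)(ab)^{-1}\in\pi(U)$. Hence $\pi(U)$ contains $G^0$ and has finite index in $G$. We conclude by Lemma~\ref{finite}.
\end{proof}

\section{Abelian groups and separably closed valued fields}\label{sec:appl}

By \cite[Theorem 1.8]{HR} and the sentence following it, every abelian group interpretable in $\ACVF$ has a definable morphism to a group definable in $\Gamma$ whose kernel is the union of a definable directed family of stably dominated definable groups. Theorem~\ref{main} identifies the members of this family.

\begin{corollary}\label{abelian}
Let $G$ be an abelian group interpretable in a model of $\ACVF$ of equal characteristic. Then there is a definable morphism from $G$ to a group definable in $\Gamma$ whose kernel is the union of a definable directed family of subquotients of algebraic groups.\qed
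\end{corollary}

These descriptions descend to separably closed fields.

\begin{corollary}\label{scvf}
Let $K$ be a separably closed, non-trivially valued field of characteristic $\ell>0$ and finite imperfection degree, and let $G$ be a group interpretable in $K$.
\begin{enumerate}
\item If $G$ embeds definably in a stably dominated group of $K^\alg$, then $G$ is a definable quotient of a definable subgroup of $H(K)$, for some algebraic group $H$ over $K$.
\item If $G$ is abelian and has a complete definable type with boundedly many translates, then there is a definable morphism from $G$ to a group definable in $\Gamma$ whose kernel is the union of a definable directed family of groups satisfying the conclusion of {\rm(i)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $K$ is dense in $K^\alg$, the two fields have the same sorts $S_n$ and $T_n$; see \cite{HKR}. By quantifier elimination, relations definable in $K^\alg$ induce definable relations on each field $K^{1/\ell^n}$, and this field is identified with $K$ by a power of Frobenius.

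For (i), view $G$ as a subgroup of the stably dominated group $G'$, and let $\pi:U\to G'$, with $U\leq H(K^\alg)$, be given by Theorem~\ref{main}. For large $n$, the group $H$ is defined over $K^{1/\ell^n}$. Every element of $G$ has a preimage in some $H(K^{1/\ell^n})$, and this remains true in all elementary extensions of $K$. By compactness, a single $n$ suffices. Frobenius identifies $H(K^{1/\ell^n})$ with $H^{(\ell^n)}(K)$, and it identifies $\pi^{-1}(G)\cap H(K^{1/\ell^n})$ with a definable subgroup which maps onto $G$.

For (ii), the main theorem of \cite{Rid} embeds $G$ definably in a group $G'$ interpretable in $K^\alg$. (The Hasse derivations used there are definable from parameters.) We can take $G'$ abelian, since it is constructed from a commutative group chunk. Apply \cite[Theorem 1.8]{HR} to $G'$, restrict the morphism and the family to $G$, and use (i).
\end{proof}

The groups definable in $\Gamma$ which appear in these statements cannot be replaced by subquotients of algebraic groups. The obstruction is the one that prevents a general complex torus from being algebraic.

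Let $K=\mathbb{F}_\ell^\alg((t^\Rr))$. For a full lattice $\Pi\subseteq\Rr^r$, the torus $\Rr^r/\Pi$ is interpretable in $\Gamma(K)$, as a quotient of a large box. Definable subsets of $\Gamma^r$ are finite unions of polyhedra with rational slopes. So a definable subgroup of $\Rr^r/\Pi$ is closed, and its identity component is $W/(W\cap\Pi)$ for a subspace $W$ defined over $\Qq$. Likewise, a definable morphism between such groups is given, on identity components, by a linear map defined over $\Qq$.

\begin{proposition}\label{torus}
Let $\omega_1,\omega_2$ be a basis of $\Rr^2$ whose four coordinates are linearly independent over $\Qq$. Then the group $T=\Rr^2/(\Zz\omega_1+\Zz\omega_2)$, interpreted in $K$, has no finite series of definable subgroups whose factors are subquotients of algebraic groups.
\end{proposition}

\begin{proof}
No nonzero period lies on a rational line, so every proper definable subgroup of $T$ is finite. The quotient of $T$ by a finite subgroup is a torus of the same kind. It therefore suffices to rule out a definable surjective morphism $\pi:U\to T$ with $U\leq H(K)$, and we are free to divide $T$ by finite subgroups along the way.

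Choose $u\in U$ such that $\pi(u)$ has infinite order. Intersecting $U$ with the Zariski closure of $\langle u\rangle$, we may assume that $H$ is commutative. Then $H$ has a series of algebraic subgroups whose factors are finite groups, $\mathbb{G}_a$, $\mathbb{G}_m$ or abelian varieties. By considering the first term whose intersection with $U$ has infinite image, we reduce to the case where $H$ is one of these factors. One field element raises the rational rank of a value group by at most one, so no definable subset of $K$ maps onto $T$. Hence $H$ is an abelian variety.

We use the uniformization of Raynaud and Bosch--L\"utkebohmert \cite{BL}; see also \cite[Section 4]{BR}. It provides a full lattice $\Pi\subseteq\Rr^r$ and a morphism $\tau:H(K)\to\Rr^r/\Pi$ whose kernel is the group of $\OO$-points of a formal semi-abelian scheme. A polarization of $H$ yields a morphism $\lambda:\Pi\to\Zz^r$ such that $\langle\lambda(a),b\rangle$ is a symmetric positive definite form on $\Pi$. On each member of a finite affinoid cover of $H$, the map $\tau$ is given by the valuations of $r$ invertible analytic functions. We can take these affinoids to be defined by polynomial inequalities, and we can replace the functions by rational approximations with the same valuations. So $\tau$ is definable.

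As $T$ is $\Gamma$-internal, $\ker\pi$ has the same dimension as $U$, so it is open in $U$. If $u\in\ker\tau$, then some nonzero multiple $nu$ reduces to the identity, because the residue field is $\mathbb{F}_\ell^\alg$. The sequence $\ell^inu$ then tends to the identity. Hence $\pi(U\cap\ker\tau)$ is a definable torsion subgroup of $T$, so it is finite, and we may assume that $\pi$ factors through $\tau(U)$. We obtain a rational subspace $W\subseteq\Rr^r$, spanned by $W\cap\Pi$, and a surjective rational linear map $\phi:W\to\Rr^2$ which sends $W\cap\Pi$ into $\Zz\omega_1+\Zz\omega_2$.

Extend $\lambda$ to $\Qq\Pi$, and let
\[
V=\{a\in\Qq(W\cap\Pi):\ \langle\lambda(a),\ker\phi\rangle=0\}.
\]
Since $\ker\phi$ is defined over $\Qq$ and has codimension two in $W$, we have $\dim_\Qq V\geq2$. By positivity, $V\cap\ker\phi=0$. So there are $a_1,a_2\in V$ with $\phi(a_i)=\omega_i$. On $W$, the form $\langle\lambda(a_i),\cdot\rangle$ equals $\psi_i\circ\phi$ for a nonzero rational linear form $\psi_i$ on $\Rr^2$. Symmetry gives $\psi_1(\omega_2)=\psi_2(\omega_1)$, which contradicts the choice of $\omega_1$ and $\omega_2$.
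\end{proof}

Two problems are not settled by our arguments. First, Proposition~\ref{torus} shows that a positive version of \cite[Problem 1.10]{HR} must allow factors definable in $\Gamma$. For abelian groups in equal characteristic, it would then suffice to remove the directed union from Corollary~\ref{abelian}.

\begin{question}
If a definable group is the union of a definable directed family of stably dominated subgroups, is it a subquotient of an algebraic group?
\end{question}

Second, the proof of Theorem~\ref{main} uses that truncation is additive. In mixed characteristic, $\OO$ has no additive complement in $\K$, so no truncation of this kind exists.

\begin{question}
Does Theorem~\ref{main} hold in mixed characteristic?
\end{question}

\end{document}
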